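\documentclass[amsmath,amssymb,reprint,prl,aps]{revtex4-1}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\MP{M_{\rm P}}
\def\Hh{\hat H}
\def\cN{{\cal N}}

\begin{document}

\title{Primordial black holes from weakly coupled null energy condition violation during inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A temporary violation of the null energy condition (NEC) during inflation has been proposed as an origin of primordial black holes (PBHs). We show that, in the existing realization, growth of the curvature perturbation during a fast NEC violation forces large fluctuations in the gradient coefficient of gravitons, and we construct a covariant scenario free of this problem. A nondynamical cuscuton raises the Hubble parameter from $H_1$ to $H_2$ and later lowers it, while a canonical inflaton rolls on a featureless potential. The rate of NEC violation drops out of the full nonlinear equations. The scalar power spectrum is enhanced by $(H_2/H_1)^6$, so that $H_2/H_1\simeq 11$--$13$ suffices for PBH formation, where ratios of several hundred were used before. For sharp transitions we obtain the spectrum in closed form. At leading order in slow roll, and away from the short-wavelength edge of the peak, the enhanced perturbation is Gaussian to all orders in its amplitude. The scalar enhancement is the cube of the tensor enhancement, which offers a test of the scenario.
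\end{abstract}

\maketitle

{\it Introduction.---} Primordial black holes (PBHs) \cite{Hawking} carry information about inflation on scales far below those seen in the cosmic microwave background (CMB), and they may constitute the dark matter \cite{Sasaki,Carr}. Their formation requires the curvature power spectrum $P_\zeta$ to rise from $2\times10^{-9}$ to nearly $10^{-2}$.

In single-field inflation this is usually arranged by a feature in the potential, such as an ultra-slow-roll (USR) region \cite{USR}. The feature also makes the inflaton interact. The resulting non-Gaussian tail can change the PBH abundance by orders of magnitude \cite{tails}, and the loop corrections have been debated at length \cite{KY,loops}. For a rapid drop of the Hubble parameter $H$ in general relativity (GR), perturbative control was recently found to require $P_\zeta\lesssim10^{-3}$ \cite{TT}.

Violation of the null energy condition (NEC), by which we mean $\dot H>0$, offers another route. Building on \cite{CaiPiao}, Cai, Zhu and Piao \cite{CZP} showed numerically that a rise of $H$ by a factor of several hundred gives $P_\zeta\sim10^{-2}$ in linear theory. The associated gravitational waves (GWs) were studied further in \cite{YZC}. These works stabilize the perturbations with an effective field theory (EFT) operator beyond Horndeski \cite{EFT}. Ref.~\cite{CZP} assumed Gaussian statistics, and left open both the covariant action and the control of loop corrections.

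The NEC can also be violated by the cuscuton, a scalar field with no propagating mode \cite{cuscuton}, or in the closely related VCDM theory \cite{VCDM}. Their linear perturbations are known \cite{Boruah}, and they admit stable nonsingular cosmologies \cite{bounce}. Closest to our work, Refs.~\cite{Bartolo,Ganz} studied inflation in these theories. They identified a second scale outside the Hubble radius, called $k_c$ below, and found that metric perturbations are suppressed at shorter wavelengths. They considered slow-roll and power-law backgrounds, not a transient change of $H$ or PBHs.

In this letter, we first derive an inequality that limits the EFT mechanism of \cite{CZP}. We then use the scale $k_c$ to build a peak in $P_\zeta$ from the history of $H$ alone, and we determine both its shape and its statistics. To our knowledge, this is the first NEC-violating scenario of PBH formation in which the nonlinear evolution is under control. The derivations are completed in the Supplemental Material.

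{\it Our mechanism.---} The action of \cite{CZP} is GR with a k-essence field and the operator $\frac f2\delta g^{00}{\sf R}^{(3)}$. Its scalar gradient coefficient is $\MP^2(\dot c_3/a-1)$, where $c_3=a(1+2f/\MP^2)/H$, and its lapse perturbation is $\delta N=\dot\zeta/H$ \cite{CZP,EFT}. Stability requires $c_3$ to increase. If $f=0$ at an initial time $t_i$, it follows that
\be
1+\frac{2f}{\MP^2}\geq\varrho\equiv\frac{a_iH}{aH_i}\,.
\ee
The same operator multiplies the gradient energy of gravitons by $F_T=1+f\delta g^{00}/\MP^2$, a sensitivity to the background noted in another context in \cite{CV}. Since $\delta g^{00}=2\delta N$, we have $\delta F_T=(2f/\MP^2)\,d\zeta/d\cN$, with $\cN=\ln a$. Let $\|\cdot\|$ be the rms over any band of modes. For an interval $\Delta\cN$ on which $\varrho\geq\varrho_0>1$, the triangle inequality gives
\be
\max\|\delta F_T\|\geq(\varrho_0-1)\frac{\Delta\|\zeta\|}{\Delta\cN}\,. \label{bound}
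\ee
This holds for every k-essence function and every stable choice of $f$.

Two examples in \cite{CZP} have $H_{\max}/H_i\simeq350$ and $880$. There $\zeta$ is reported to grow during the NEC violation, while $a$ changes little, and $f/\MP^2$ to reach ${\cal O}(10^3)$. Inserting $\varrho_0\sim10^2$, $\Delta\|\zeta\|\sim0.1$ and $\Delta\cN\sim1$ gives $\|\delta F_T\|\gtrsim10$. We have not repeated their numerical integration, so this number is an estimate. At such values linear theory predicts $F_T<0$ in a large part of space and cannot be trusted. A slow NEC violation with $\varrho\sim1$ is not constrained.

We therefore leave the graviton operator untouched and take
\begin{align}
S=\int d^4x\sqrt{-g}\Big[&\frac{\MP^2}{2}{\sf R}-\frac12(\nabla\chi)^2-V(\chi)\nonumber\\
&+\frac{U'(\varphi)}{3\Hh(\varphi)}\sqrt{-(\nabla\varphi)^2}-U(\varphi)\Big], \label{action}
\end{align}
where $3\MP^2\Hh^2\equiv\varphi+U(\varphi)$. Here $\chi$ is the inflaton, and $\varphi$ is a cuscuton that decreases toward the future. The $\varphi$ equation makes the slices of constant $\varphi$ have constant mean curvature $K=3\Hh$. On the background, $\varphi$ equals the inflaton energy density $\rho$, and
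\be
3\MP^2H^2=\rho+U(\rho)\,,\qquad \dot H=-\frac{(1+U')\dot\chi^2}{2\MP^2}\,. \label{bg}
\ee
The NEC is violated where $U'<-1$, and GR holds wherever $U$ is constant. On these slices $U'$ cancels from the full nonlinear equations, so $\dot H$ multiplies no interaction.

We choose $U$ so that inflation passes through three stages, with $H=H_1$, $H_2=RH_1$ and $H_3=SH_2$, where $R>1>S$. The two transitions occur at $a=a_1$ and $a=a_2$. The choice $S=1/R$ returns the universe to the original slow-roll model. Across the transitions and the stage between them the inflaton moves about as far as in a few ordinary $e$-folds, so any slow-roll potential can be replaced by $V=V_0-A\chi$. In stage $j$,
\be
\dot\chi=v_j=\frac{A}{3H_j}\,,\qquad \alpha\equiv\frac{\dot\chi^2}{2\MP^2H^2}=\alpha_j\propto H_j^{-4}\,.
\ee

The scalar perturbations have no ghost or gradient instability for any $H(t)$. Their behavior changes at
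\be
k_c=\sqrt{3\alpha}\,aH\ll aH\,.
\ee
For $k\ll k_c$, the curvature perturbation $\zeta$ is conserved through a transition. For $k\gg k_c$, the transition happens everywhere at once, regardless of the local value of $\chi$, and $\delta\chi$ obeys the same equation as a tensor mode. Let $k_1$ and $k_2$ be the values of $k_c$ at the onset of the two transitions. At leading order in slow roll, for transitions of any profile,
\be
P_\zeta(k)=\frac{P_T(k)}{16}\times
\begin{cases}
1/\alpha_1\,,& k\ll k_1\,,\\
1/\alpha_2\,,& k_1\ll k\ll k_2\,,\\
1/\alpha_3\,,& k\gg k_2\,,
\end{cases} \label{general}
\ee
where $P_T$ is the tensor spectrum.

Modes with $a_1H_2\ll k\ll k_2$ leave the horizon in the second stage, and have $P_T=2H_2^2/\pi^2\MP^2$. They form a plateau of height
\be
P_2=\Big(\frac{H_2}{H_1}\Big)^6P_1\,,\qquad P_1=\frac{H_1^2}{8\pi^2\alpha_1\MP^2}\,. \label{sixth}
\ee
A factor $R^2$ comes from the larger field fluctuations, and a factor $R^4$ from the smaller $\alpha$ caused by Hubble friction. If the second stage lasts $\cN_2$ $e$-folds, the width of the plateau is $k_2/(a_1H_2)=\sqrt{3\alpha_1}\,e^{\cN_2}/R^2$.

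For sharp transitions we find, for all $k\ll a_2H_3$,
\begin{align}
\frac{P_\zeta}{P_1}={}&\Big|R-(R-1)e^{ix}\frac{\sin x}{x}\Big|^2\nonumber\\
&\times\Big(\frac{k_1^2+R^2k^2}{k_1^2+k^2}\Big)^2\Big(\frac{k_2^2+S^2k^2}{k_2^2+k^2}\Big)^2, \label{closed}
\end{align}
where $x=k/(a_1H_2)$. The spectrum rises as $k^4$ to a shoulder $R^4P_1$, and then as $k^2$ to the plateau, which it overshoots by a factor of about $1.5$ near $x=2$. Beyond $k_2$ it falls as $k^{-4}$ to $S^4P_2$.

{\it Primordial black holes.---} The abundance of PBHs depends on the tail of the distribution of $\zeta$, which in our scenario can be derived. For $k\gg k_1$, the inflaton crosses the first transition as a free field, because $V$ is linear and the metric perturbations are suppressed by $k_1^2/k^2$. In the second stage $H$ and $\dot\chi$ are constant. The nonlinear curvature perturbation is then
\be
\zeta_G=-H_2\,\delta\chi/v_2\,, \label{gauss}
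\ee
with $\delta\chi$ a Gaussian field on flat slices.

For $k\ll k_2$, the second transition conserves $\zeta$ nonlinearly. If it is sharp, its full effect outside the Hubble radius is
\begin{align}
&\zeta=\psi+S^2(\zeta_G-\psi)\,,\nonumber\\
&\psi-\frac{e^{-2\psi}}{k_2^2}\Big[\nabla^2\psi+\frac12(\nabla\psi)^2\Big]=\zeta_G\,. \label{filter}
\end{align}
Hence $\zeta$ is Gaussian in the band $k_1\ll k\ll k_2$ to all orders in $P_2$, within regions smaller than $1/k_1$. The corrections are of slow-roll order, or of order $k_1^2/k^2$ and $k^2/k_2^2$. Only the short-wavelength edge is appreciably non-Gaussian.

To compare with \cite{CZP}, we use the same Press--Schechter estimate. The mass fraction at formation is
\be
\beta\simeq\frac{\sigma}{\sqrt{2\pi}\,\delta_c}\,e^{-\delta_c^2/2\sigma^2}\,,
\ee
with $\delta_c=0.5$. For a flat spectrum and a real-space top-hat window, $\sigma^2\simeq1.06P_2$ \cite{Ando}. With collapse efficiency $0.2$ and $g_*=106.75$, the mass and the dark matter fraction are \cite{Sasaki}
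\begin{align}
M&\simeq0.68\,M_\odot\,\big(k/1.9\times10^6\,{\rm Mpc}^{-1}\big)^{-2},\nonumber\\
f_{\rm PBH}&\simeq\frac{\beta}{6.6\times10^{-9}}\Big(\frac{M}{M_\odot}\Big)^{-1/2}.
\end{align}

Taking $P_1=2.1\times10^{-9}$, the reference value $P_2=10^{-2}$ of \cite{CZP} is reached at $R=13$. To have $f_{\rm PBH}\sim1$ at $M=10^{-14}M_\odot$ one needs $\delta_c/\sigma\simeq8$, that is, $P_2\simeq3.7\times10^{-3}$ and $R\simeq11$. The overshoot of a sharp transition lowers the required $R$ slightly. The usual uncertainties in the threshold, the window function and the nonlinear relation between $\zeta$ and the density remain, but they enter $R$ only through a sixth root.

As an example, take $R=11$, $\alpha_1=10^{-3}$, $\cN_2=12$ and $a_1H_2=10^{12}\,{\rm Mpc}^{-1}$. Then $H_2\simeq1.4\times10^{-4}\MP$, $k_1\simeq5\times10^9\,{\rm Mpc}^{-1}$ and $k_2\simeq7\times10^{13}\,{\rm Mpc}^{-1}$. The range $2\times10^{12}<k/{\rm Mpc}^{-1}<2\times10^{13}$ gives masses from $6\times10^{-13}$ to $6\times10^{-15}M_\odot$, inside the asteroid-mass window \cite{Carr}. At its lower wavenumber, $k_1^2/k^2\simeq6\times10^{-6}$ and $k^2/k_2^2\simeq7\times10^{-4}$.

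The large cubic vertex that drives the one-loop estimate of \cite{CZP} has no counterpart here. Moreover, on CMB scales each region follows the same history, including the averaged effect of its short modes. Within the separate-universe treatment, the peak therefore gives no scale-invariant correction to the CMB spectrum. This agrees with recent results for canonical inflation \cite{loops}. We have not checked it diagrammatically.

{\it Scalar-induced gravitational waves.---} The enhanced perturbations source GWs when they reenter the horizon in the radiation era. Since $\zeta$ is Gaussian on the plateau, the standard result $\Omega_{\rm GW}\simeq0.82P_\zeta^2$ for a flat spectrum \cite{KT} receives no contribution from a primordial trispectrum in that band. Today it gives
\be
\Omega_{\rm GW}h^2\simeq1.3\times10^{-5}R^{12}P_1^2\,.
\ee
In our example this is about $2\times10^{-10}$, at frequencies between a few mHz and a few tens of mHz, in the band of space-borne detectors.

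{\it Distinctive features of our scenario.---} The primordial tensor spectrum also has a plateau, of height $P_{T,2}=R^2P_{T,1}$. Eliminating $R$ with Eq.~(\ref{sixth}) gives
\be
\frac{P_2}{P_1}=\Big(\frac{P_{T,2}}{P_{T,1}}\Big)^3, \label{cube}
\ee
independently of the profile of the transitions. Here $P_1$ and $P_{T,1}$ are the spectra just before the rise. In USR inflation, by contrast, $P_T$ is not enhanced.

The tensor plateau extends to $k_T=a_2H_2$, far beyond the scalar one. For a sharp second transition $k_2/k_T=\sqrt{3\alpha_2}$, so that
\be
\frac{P_{T,2}}{P_2}=\frac{16}{3}\Big(\frac{k_2}{k_T}\Big)^2.
\ee
This relation has no free parameter. In our example the tensor plateau has $\Omega_{\rm GW}h^2\simeq3\times10^{-15}$ and ends near $250$ Hz. Such a signal is faint, but it extends well above the frequencies of the induced peak.

{\it Conclusion and Outlook.---} We have shown that an NEC violation during inflation can produce PBHs in a covariant theory with one propagating scalar and a featureless inflaton potential. The enhancement is the sixth power of the rise in $H$, the spectrum is known in closed form for sharp transitions, and its plateau is Gaussian at leading order in slow roll. The obstruction (\ref{bound}) does not arise, since gravitons propagate as in GR.

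The price is a preferred foliation with an instantaneous constraint, as in every cuscuton theory, and a function $U$ with $|U'|\sim|\dot H|/(\alpha H^2)\gg1$ during the transitions. We have not addressed the ultraviolet origin or radiative stability of this function. These questions, and the statistics of the lightest PBHs that follow from Eq.~(\ref{filter}), deserve further study.

\clearpage
\widetext
\begin{center}
\textbf{\large Supplemental Material for ``Primordial black holes from weakly coupled null energy condition violation during inflation''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{1. Details of our model}

Let $X=-(\nabla\varphi)^2$ and $\mu=U'/3\Hh$. The future-directed unit normal to the slices of constant $\varphi$ is $n^\mu=\nabla^\mu\varphi/\sqrt X$. Varying Eq.~(\ref{action}) with respect to $\varphi$ gives $\mu'\sqrt X-U'+\nabla_\mu(\mu n^\mu)=0$. Since $n^\mu\nabla_\mu\varphi=-\sqrt X$, this is
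\be
U'\,(K-3\Hh)=0\,,\qquad K=\nabla_\mu n^\mu\,.
\ee
We impose $K=3\Hh$ throughout. This is automatic if the zeros of $U'$ are isolated. On an interval where $U'$ vanishes, it only selects a slicing of a GR solution. As usual for the cuscuton, the slices are taken to be statistically homogeneous at large distances.

Use these slices as surfaces of constant $t$, with lapse $N$, metric $h_{ij}$ and extrinsic curvature $K_{ij}=\Hh h_{ij}+\Sigma_{ij}$. Write $\partial_n=N^{-1}(\partial_t-{\cal L}_{\vec N})$, $\Pi=\partial_n\chi$ and $\Sigma^2=\Sigma_{ij}\Sigma^{ij}$. The cuscuton is a perfect fluid at rest on the slices, with
\be
\rho_c=U\,,\qquad p_c=-U-\frac{U'\dot\varphi}{3\Hh N}\,.
\ee
The inflaton has $\rho=\Pi^2/2+(D\chi)^2/2+V$ and $\rho+3p=2\Pi^2-2V$. Using $\MP^2K^2/3=\varphi+U$, the constraints become
\be
\frac{\MP^2}{2}\big({\sf R}^{(3)}-\Sigma^2\big)=\rho-\varphi\,,\qquad \MP^2D_j\Sigma^j{}_i=\Pi D_i\chi\,. \label{constraints}
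\ee
The Raychaudhuri equation reads
\be
\frac{\dot K}{N}=-\frac{K^2}{3}-\Sigma^2+\frac{D^2N}{N}-\frac{\Pi^2-V-U}{\MP^2}+\frac{U'\dot\varphi}{2\MP^2\Hh N}\,.
\ee
Its left side is $(1+U')\dot\varphi/(2\MP^2\Hh N)$. The terms containing $U'$ therefore cancel, leaving
\be
\MP^2D^2N-N\big(\MP^2\Sigma^2+\Pi^2-V+\varphi\big)=\frac{\dot\varphi}{2\Hh}\,. \label{lapse}
\ee
The cuscuton has no anisotropic stress, so the remaining equations have their GR form:
\begin{align}
\partial_nh_{ij}&=2\Hh h_{ij}+2\Sigma_{ij}\,,\qquad\qquad
\partial_n\Pi=-3\Hh\Pi+\frac{D_i(ND^i\chi)}{N}-V_{,\chi}\,,\nonumber\\
\partial_n\Sigma^i{}_j&=-3\Hh\Sigma^i{}_j+\Big[\frac{D^iD_jN}{N}-{\sf R}^{(3)i}{}_j+\frac{D^i\chi D_j\chi}{\MP^2}\Big]^{\rm TF}, \label{evolution}
\end{align}
where TF denotes the trace-free part. Equations (\ref{constraints}), (\ref{lapse}) and (\ref{evolution}) are exact. They contain $\Hh$, but none of its derivatives.

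On a flat background with $N=1$ they give $\varphi=\rho$, $\dot\rho=-3H\dot\chi^2$ and Eq.~(\ref{bg}). Any smooth $H(t)$ with $0<H_{\min}\leq H\leq H_{\max}$ can be realized. To see this, solve $\ddot\chi+3H\dot\chi=A$ from the initial attractor. The interval $A/3H_{\max}\leq\dot\chi\leq A/3H_{\min}$ is invariant, so $\rho(t)$ decreases strictly, and $U(\rho(t))=3\MP^2H^2-\rho$ defines $U$. Such reconstructions are familiar in these theories \cite{cuscuton,VCDM}.

For $S=1/R$, the function $U$ is a smooth bump of height $3\MP^2(H_2^2-H_1^2)$. After a sharp first transition at $t=0$,
\be
\dot\chi=v_2+(v_1-v_2)e^{-3H_2t}\,, \label{relax}
\ee
and the width of the bump is $\Delta\varphi=(v_1^2-v_2^2)/2+v_2(v_1-v_2)+3v_2^2\cN_2$.

\section{2. Enhancement of curvature perturbations}

Set $N=1+\delta N$, $h_{ij}=a^2e^{2\psi}\delta_{ij}$, $q=k/a$, $\Gamma=A/\dot\chi$ and $\kappa=k^2/(k^2+k_c^2)$. Linearizing Eq.~(\ref{constraints}) gives
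\be
2\MP^2q^2\psi=\dot\chi\,\delta\Pi-A\,\delta\chi\,,\qquad H\delta N-\dot\psi=\frac{\dot\chi\,\delta\chi}{2\MP^2}\,. \label{linconstraints}
\ee
Equations (\ref{lapse}) and (\ref{evolution}) give the closed system
\be
\delta\dot\chi=\delta\Pi+\nu\,,\qquad
\delta\dot\Pi=-3H\delta\Pi-q^2\delta\chi+(\Gamma-3H)\nu\,,\qquad
\nu\equiv\dot\chi\,\delta N=-\frac23(1-\kappa)(\Gamma\delta\chi+2\delta\Pi)\,. \label{linear}
\ee
This is a first-order form of the equations of \cite{Boruah}. Tensor modes obey $\ddot\gamma+3H\dot\gamma+q^2\gamma=0$, as in GR.

We first check stability. The trace of the system (\ref{linear}) is $-3H-(1-\kappa)(2\Gamma-4H)=-d\ln(a^3/\kappa)/dt$. The conserved symplectic form is thus $(a^3/\kappa)\,d\delta\chi\wedge d\delta\Pi$. At large $k$, both this form and the equations are those of a canonical field with unit sound speed.

Next let $E=\delta\Pi^2+(q^2+H_{\max}^2)\delta\chi^2$ for a real solution. Then
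\be
\frac12\dot E=-3H\delta\Pi^2-Hq^2\delta\chi^2+H_{\max}^2\delta\chi\,\delta\Pi
+\nu\big[(\Gamma-3H)\delta\Pi+(H_{\max}^2+q^2)\delta\chi\big]\,.
\ee
We have $\Gamma\leq3H_{\max}$ and $|\Gamma-3H|\leq3H_{\max}$. Also, $(1-\kappa)q^2\leq3\alpha H^2\leq H_{\max}^2$ for $\alpha\leq1/3$. The Cauchy--Schwarz inequality bounds the last term by $\frac{26}{3}H_{\max}E$, and the preceding one by $\frac12H_{\max}E$. Hence $\dot E\leq20H_{\max}E$ for every $k$, however large $|\dot H|$ is. No growth rate increases with $k$ or with the strength of the NEC violation. The pole that appears for $-\dot H/H^2>3+\alpha$ in the second-order action for $\zeta$ \cite{Boruah,Ganz} is absent from the system (\ref{linear}).

To follow the curvature perturbation, define
\be
u=-\frac{H\delta\chi}{\dot\chi}\,,\qquad \zeta=\psi+u\,,\qquad y=\dot\chi\,\delta\Pi-\ddot\chi\,\delta\chi\,.
\ee
The first of Eqs.~(\ref{linconstraints}) becomes $2\MP^2q^2\psi=y+3\dot\chi^2u$. Differentiate $\zeta$ and $y$, using Eqs.~(\ref{linconstraints}) and (\ref{linear}) together with $d\ddot\chi/dt=-3H\ddot\chi-3\dot H\dot\chi$. The result is
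\be
\dot\zeta=-\frac{Hy}{\dot\chi^2}+\Big(\dot H+\frac{\dot\chi^2}{2\MP^2}\Big)\frac uH\,,\qquad
\dot y=-3Hy+\frac{\dot\chi^2}{H}(q^2-3\dot H)u\,,\qquad
u=\kappa\zeta-\frac{1-\kappa}{3}\frac{y}{\dot\chi^2}\,. \label{zetay}
\ee
Where $U'=0$ these reduce to the usual equation for $\zeta$ in GR.

Consider now a transition with a fixed profile, lasting a finite number of $e$-folds, in the limit $\alpha\to0$. The constants in the estimates below may depend on the profile, including $R$ and $S$.
\begin{itemize}
\item For $k\ll k_c$, the mode arrives on the attractor with $y/\dot\chi^2=-\dot\zeta/H={\cal O}(q^2/H^2)\zeta$. In Eq.~(\ref{zetay}), $\zeta$ enters the right sides only through $\kappa\zeta$. Hence $y/\dot\chi^2$ and the change in $\zeta$ are both ${\cal O}(k^2/k_c^2)\zeta$.
\item For $k\gg k_c$, the terms with $\nu$ in Eq.~(\ref{linear}) vanish as $1-\kappa\to0$, and $\delta\chi$ obeys the tensor equation. In the GR stages, the flat-gauge field $Q=-\dot\chi\zeta/H$ obeys that equation for all $k$, up to slow-roll corrections. By Eq.~(\ref{linconstraints}),
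\be
Q-\delta\chi=-\frac{k_c^2}{3k^2}\,\frac{\delta\Pi-\Gamma\delta\chi}{H}\,,
\ee
so the two fields agree at both ends of the transition. With vacuum initial conditions, $P_Q=\MP^2P_T/8$. Once the mode has frozen in stage $j$, this gives $P_\zeta=P_Q/(2\MP^2\alpha_j)=P_T/16\alpha_j$.
\end{itemize}
Applying these two cases to each transition yields Eq.~(\ref{general}), and hence Eq.~(\ref{sixth}).

For a sharp transition we can cover all $k$. Since the coefficients in Eq.~(\ref{linear}) are bounded, $\delta\chi$ and $\delta\Pi$ are continuous. So are $\dot\chi$ and $\psi$, while $\ddot\chi$ jumps by $-3\dot\chi\Delta H$. This is a junction with a surface stress, of the general type treated in \cite{CW}.

Take $H_1\to RH_1$ and a mode well outside the Hubble radius. Just before the jump, $y$ is negligible and $u=\kappa\zeta$. Just after it,
\be
\zeta_+=\zeta+(R-1)\kappa\zeta\,,\qquad y_+=-3(R-1)v_1^2\kappa\zeta\,.
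\ee
GR then applies, with $y\propto a^{-3}$, and $\zeta$ evolves outside the horizon in the manner of \cite{Leach}. Using Eq.~(\ref{relax}),
\be
\zeta_\infty=\zeta_+-y_+\int_0^\infty\frac{H_2e^{-3H_2t}}{\dot\chi^2}\,dt=\zeta_+-\frac{y_+}{3v_1v_2}
=\big[1+(R^2-1)\kappa\big]\zeta=\frac{k_1^2+R^2k^2}{k_1^2+k^2}\,\zeta\,. \label{transfer}
\ee
The calculation does not depend on the sign of $R-1$, so the second transition gives the same factor with $(R,k_1)\to(S,k_2)$.

Equation (\ref{transfer}) holds for $k\ll aH$, where the tensor mode is unchanged. The second case above holds for $k\gg k_c$. The two ranges overlap as $\alpha\to0$, and in the overlap both multiply $\zeta$ by $R^2$. Therefore, for all $k$ at leading order,
\be
P_\zeta=\frac{P_T}{16\alpha_1}\Big(\frac{k_1^2+R^2k^2}{k_1^2+k^2}\Big)^2\Big(\frac{k_2^2+S^2k^2}{k_2^2+k^2}\Big)^2. \label{product}
\ee

The tensor matching is standard (see, e.g., \cite{TT}). Before the first jump the mode is $(1-iz)e^{iz}$, with $z=k/aH_1$. After it, the mode is $c_1(\cos z+z\sin z)+c_2(\sin z-z\cos z)$, with $z=k/aH_2$, and it freezes at $c_1$. Continuity of the mode and of its time derivative gives
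\be
c_1=e^{iRx}\Big[(1-iRx)\frac{\sin x}{x}-R\,\frac{\sin x-x\cos x}{x}\Big]
=e^{i(R-1)x}\Big[R-(R-1)e^{ix}\frac{\sin x}{x}\Big].
\ee
For $k\ll a_2H_3$ the second jump does not affect the tensor mode, so $P_T=16\alpha_1P_1|c_1|^2$. Substituting this in Eq.~(\ref{product}) gives Eq.~(\ref{closed}).

\section{3. Nonlinear evolution and loop corrections}

We take $\MP\to\infty$ at fixed $A$, $H_j$ and transition profiles, with $\cN_2$ adjusted to keep $k_2/(a_1H_2)$ fixed. Then $\alpha\to0$ and $\alpha_2\cN_2\to0$, while $P_2$ stays fixed. We do not expand in $P_2$.

\subsection{3.1. Gaussian statistics in the second stage}

Consider the first transition in a region smaller than $1/k_1$. The sources $\rho-\varphi$, $\Pi^2-V+\varphi$, $\Pi D_i\chi$ and $D^i\chi D_j\chi$ in Eqs.~(\ref{constraints}), (\ref{lapse}) and (\ref{evolution}) remain finite in our limit. Each affects the geometry only after division by $\MP^2$, and there is no factor of $U'$ to compensate. The scalar inhomogeneities of the metric at wavenumber $k$ are thus ${\cal O}(\MP^{-2})$, that is, ${\cal O}(k_1^2/k^2)$ or ${\cal O}(\alpha)$. Gravitons are ${\cal O}(\MP^{-1})$. This extends the suppression found in \cite{Bartolo,Ganz} to a transition of any sharpness. The inflaton equation reduces to
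\be
\ddot\chi+3H(t)\dot\chi-a^{-2}\nabla^2\chi=A\,.
\ee
It is linear, so the initial Gaussian vacuum remains Gaussian.

Modes with $k\lesssim k_1$ act as part of the background of each region. Their amplitude is at most of order $R^2\sqrt{P_1}\lesssim10^{-2}$. They can shift the long-wavelength edge of the peak from one region to another, but not the plateau height, which depends only on $H_2$ and $A$.

After the transition the theory is GR with a linear potential. Interactions of the flat-gauge field are suppressed by $\alpha$ \cite{Maldacena}, so it remains free. Once the modes of interest are outside the Hubble radius and the transient (\ref{relax}) has decayed, every patch has $H=H_2$ and $\dot\chi=v_2$, up to relative corrections of order $\alpha_2$ per $e$-fold. The nonlinear curvature perturbation is the excess expansion from a flat slice to a slice of uniform $\chi$ \cite{LMS}. This is $-H_2\delta\chi/v_2$ for any size of $\delta\chi$, which is Eq.~(\ref{gauss}).

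\subsection{3.2. Conservation at long wavelengths}

For $k\ll k_c$, the spatial derivative terms in Eqs.~(\ref{constraints}) and (\ref{lapse}) are small compared with $\Pi^2$, and the shear is negligible. At leading order in gradients these equations become
\be
\rho=\varphi\,,\qquad \partial_n\varphi=-3\Hh(\varphi)\Pi^2
\ee
at each point. Every patch therefore obeys the autonomous background equations in its own proper time. All patches arrive on the attractor, so they have the same $\chi$ and $\Pi$ at a given $\varphi$. They then expand by the same factor between any two slices of constant $\varphi$. These are slices of uniform density, on which $\psi=\zeta$, so $\zeta$ is conserved to all orders in its amplitude, as in \cite{LMS}. Applied to the second transition, this shows that $\zeta=\zeta_G$ for $k\ll k_2$, for any profile.

In the separate-universe treatment, modes shorter than a patch contribute their averaged stress tensor. For CMB scales, all patches start from the same local vacuum. For plateau scales, the shorter modes were generated during the second stage, which is stationary. In both cases the averaged stress is the same function of the local clock in every patch. It changes their common history, but not the differences in expansion between them. Fluctuations about the average are uncorrelated between distant patches, and give a spectrum falling as $k^3$ at small $k$. Within this treatment there is thus no scale-invariant loop correction at any order in $P_2$.

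\subsection{3.3. Nonlinear matching at the second transition}

For a sharp second transition we can keep the full dependence on $k/k_2$, while dropping terms of order $(k/a_2H_3)^2$. On the transition slice, $h_{ij}=a_2^2e^{2\psi}\delta_{ij}$, $\Pi=v_2$ and $\Sigma_{ij}$ is negligible. Define $\delta\chi$ on this slice by $\rho-\varphi=-A\delta\chi$. Since all patches roll uniformly, $\zeta_G=\psi-H_2\delta\chi/v_2$. With $A=3H_2v_2$, the Hamiltonian constraint becomes
\be
-\frac{2\MP^2}{a_2^2}\,e^{-2\psi}\Big[\nabla^2\psi+\frac12(\nabla\psi)^2\Big]=3v_2^2(\zeta_G-\psi)\,. \label{lich}
\ee
Since $k_2^2=3a_2^2v_2^2/2\MP^2$, this is the second of Eqs.~(\ref{filter}).

By Eq.~(\ref{evolution}), $\psi$, $\chi$ and $\Pi$ are continuous across the jump. Afterwards, every patch has $\chi=\chi(t_2)+v_3(t-t_2)+{\rm const}$ at late times, with a common constant. The final perturbation is
\be
\zeta=\psi-\frac{H_3\delta\chi}{v_3}=\psi+\frac{H_3v_2}{H_2v_3}(\zeta_G-\psi)=\psi+S^2(\zeta_G-\psi)\,.
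\ee
This is the first of Eqs.~(\ref{filter}). Its linearization reproduces Eq.~(\ref{transfer}), which is an independent check of that result.

The departure from $\zeta_G$ can be bounded at any amplitude. Let $\zeta_G$ be a smooth, coarse-grained configuration in a periodic box, with
\be
\eta\equiv\max\frac{e^{-2\zeta_G}}{k_2^2}\Big|\nabla^2\zeta_G+\frac12(\nabla\zeta_G)^2\Big|\leq\frac1{2e}\,.
\ee
Let ${\cal E}[\psi]$ be the left side minus the right side of the second of Eqs.~(\ref{filter}). Then
\be
{\cal E}[\zeta_G+\eta]\geq\eta-\eta e^{-2\eta}\geq0\,,\qquad
{\cal E}[\zeta_G-e\eta]\leq-e\eta+\eta e^{2e\eta}\leq0\,.
\ee
In terms of $e^{\psi/2}$, Eq.~(\ref{lich}) is a semilinear elliptic equation of Lichnerowicz type. On a closed manifold, such an equation has a solution between any ordered pair of positive sub- and supersolutions (see, e.g., \cite{Isenberg}). Hence there is a solution with $-e\eta\leq\psi-\zeta_G\leq\eta$, and for it
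\be
|\zeta-\zeta_G|\leq(1-S^2)\,e\,\eta\,.
\ee
For a fluctuation of order unity and wavenumber $k$, one has $\eta={\cal O}(k^2/k_2^2)$. The Gaussian description therefore holds at the amplitudes that form PBHs.

\subsection{3.4. Discussions}

One quantum effect survives as $\MP\to\infty$. The homogeneous constraint is $\varphi=\langle\rho\rangle$, which includes the renormalized energy density $\rho_q(t)$ of the fluctuations. This changes which function $U$ produces a given $H(t)$. It leaves the equation for $\delta\chi$ on that background, and the plateau (\ref{sixth}), unchanged. The reconstruction of Sec.~1 still applies provided that $\varphi$ decreases, for which $|\dot\rho_q|<3H\dot\chi^2$ is sufficient.

For a transition with rate $b\gtrsim H_2$, a dimensional estimate gives $\rho_q\sim H_2^2b^2/16\pi^2$, and so
\be
\frac{|\dot\rho_q|}{3H_2\dot\chi^2}\sim\frac1{12}\Big(\frac{b}{H_2}\Big)^3\frac{H_2^4}{4\pi^2\dot\chi^2}\,.
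\ee
The last factor is at most $P_2$, so the effect is small for transitions that take about a Hubble time. For sharp transitions in our example, the estimate requires $b\ll70H_2$ for the first and $b\ll15H_2$ for the second. Treating a transition as instantaneous requires $b\gg3H_2$. Equations (\ref{closed}) and (\ref{filter}) are therefore only an idealization of the short-wavelength edge at this amplitude. Equations (\ref{general}), (\ref{sixth}), (\ref{gauss}) and (\ref{cube}) do not require sharp transitions.

Finally, our nonlinear results rely on the slow-roll and gradient expansions specified above. We have assumed that the preferred foliation exists through the transitions. For rare large fluctuations with $k\sim k_2$ we have not established its uniqueness, and we make no prediction for the PBHs that they form.

\end{document}
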